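\documentclass{amsart}
\usepackage{amssymb, amsthm}

\newtheoremstyle{thmparen}{}{}{\itshape}{}{\bfseries}{.}{5pt}
{\thmname{#1}\thmnumber{ (#2)}}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{thmparen}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Kt}{K^{\mathrm{t}}}
\newcommand{\cw}{c_{\mathrm{wild}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lie}{Lie}
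\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\title[Ogg's formula for Jacobians]
{Ogg's formula for Jacobians: theta divisors and the Gauss sum of Grothendieck's pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the N\'eron function of the theta divisor on every component of the N\'eron model of a Jacobian, with no restriction on the reduction or on the residue characteristic. In genus one the result is Ogg's formula. We deduce that the Gauss sum of the theta refinement of Grothendieck's pairing is determined by the Artin conductor and the base change conductor. We also express the Swan conductor of a curve through the N\'eron models and the theta divisor of its Jacobian. This last formula fails for a principally polarized abelian fourfold in characteristic $2$.
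\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $K$ be a complete discrete valuation field with ring of integers $\Order_K$ and algebraically closed residue field $k$. Let $v$ be the valuation on an algebraic closure $\Kbar$ with $v(K^\times)=\Z$. For an abelian variety over $K$, Grothendieck defined a pairing between its N\'eron component group and that of its dual. Suzuki \cite{Suz20} proved that this pairing is always perfect. The component group $\Phi$ of a principally polarized abelian variety therefore carries a non-degenerate symmetric $\Q/\Z$-valued form. The next question is which form this is, and how it is related to wild ramification.

For an elliptic curve, the link between the N\'eron model and ramification is Ogg's formula (\cite{Ogg67}, \cite{Sai88})
\[
v(\Delta_{\min})=a+m-1,
\]
where $a$ is the conductor and $m$ is the number of components in the special fiber of the minimal regular model. Saito \cite{Sai88} extended it to regular models of curves of any genus. In this paper we give an extension in which the discriminant is replaced by invariants of the polarized Jacobian, and we use it to answer the question above at the level of Gauss sums.

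Let $C$ be a smooth projective geometrically connected curve of genus $g\ge1$ over $K$. It need not have a rational point. Let $J$ be its Jacobian, $\cJ$ the N\'eron model of $J$ and $\Phi$ its component group. We write $a(J)$ and $\Sw(J)$ for the Artin and Swan conductors of $J$, and $c(J)$ for Chai's base change conductor \cite{Cha00}. The torsor $P=\Pic^{g-1}_{C/K}$ contains the theta divisor $\Theta$. Let
\[
\lambda\colon (P\setminus\Theta)(\Kbar)\to\R
\]
be the N\'eron function of $\Theta$, \emph{normalized by $\inf\lambda=0$}, and put $\lambda=\infty$ on $\Theta$. We call the orbits of $\cJ^0(\Order_K)$ in $P(K)$ the \emph{N\'eron components} of $P$. They form a $\Phi$-torsor $\Phi_P$. For $\varphi\in\Phi_P$, set
\[
\lambda(\varphi)=\inf_{x\in\varphi}\lambda(x).
\]

Take a regular model of $C$ whose special fiber has $m$ components. Its vertical divisors give a negative definite lattice $\Lambda$ of rank $m-1$. As we recall in \S\ref{sec:lattice}, $\Phi_P$ is the set of characteristic vectors of $\Lambda$ modulo $2\Lambda$. Define
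\[
d(\varphi)=\frac14\max_{\kappa\in\varphi}\,(\kappa^2+m-1).
\]
This lattice invariant is familiar from the correction terms of Ozsv\'ath and Szab\'o \cite{OS03}.

\begin{MainThm}\label{A}
For every $\varphi\in\Phi_P$, the infimum defining $\lambda(\varphi)$ is attained, and
\[
4c(J)+8\lambda(\varphi)=a(J)+4d(\varphi).
\]
\end{MainThm}

For the identity component of an elliptic curve, the left-hand side is $v(\Delta_{\min})$ and the right-hand side is $a+m-1$.

By Bosch--Lorenzini \cite[Thm.\ 4.4]{BL02}, the second difference of $\lambda$ modulo $\Z$ is Grothendieck's pairing, up to sign. Thus $\lambda\bmod\Z$ is a canonical quadratic refinement of that pairing. In its Gauss sum, the regular model disappears.

\begin{MainThm}\label{B}
We have
\[
\frac{1}{\sqrt{|\Phi|}}\sum_{\varphi\in\Phi_P}\exp\bigl(2\pi i\,\lambda(\varphi)\bigr)
=\exp\Bigl(2\pi i\Bigl(\frac{a(J)}{8}-\frac{c(J)}{2}\Bigr)\Bigr).
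\]
\end{MainThm}

This determines the conductor modulo $8$. Its wild part can be determined exactly. For $n$ invertible in $k$, let $K(n)$ be the extension of $K$ of degree $n$, and let $\Kt$ be the union of these fields. Put
\[
\cw(J)=\inf_n\frac{c(J_{K(n)})}{n}.
\]
This is $c(J)$ minus the tame base change conductor of Halle--Nicaise \cite{HN16}.

\begin{MainThm}\label{C}
We have
\[
\Sw(J)=4\,\cw(J)+8\inf_{x\in P(\Kt)}\lambda(x).
\]
\end{MainThm}

So the Swan conductor is the sum of two non-negative terms. The first measures how far the N\'eron models in the tame tower stay from the semistable one. The second measures how close all tame points are forced to lie to the theta divisor.

Theorems \ref{B} and \ref{C} make sense for any abelian variety with a principal theta divisor. In view of the generality of \cite{Suz20}, one would like to have them in that setting. For Theorem \ref{C} this is impossible.

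\begin{MainThm}\label{D}
Let $k$ have characteristic $2$ and let $K=k((t))$. There is an abelian fourfold $A$ over $K$ with a principal theta divisor, with normalized N\'eron function $\lambda$, such that
\[
\Sw(A)\ne4\,\cw(A)+8\inf_{x\in A(\Kt)}\lambda(x).
\]
\end{MainThm}

For Theorem \ref{B} we fall short of this goal. We prove it only for Jacobians, and we do not know whether it holds for all principally polarized abelian varieties.

The closest earlier results are the following. For semistable reduction, N\'eron functions are described by tropical theta functions; see Mikhalkin--Zharkov \cite{MZ08} and de Jong--Shokrieh \cite{dJS18}, \cite{dJS24}. The semistable case of Theorem \ref{A} belongs to that theory. Relations between $c(J)$ and the conductor of a regular model were studied by Halle--Nicaise \cite{HN16} in genus $1$ and $2$, and by Eriksson--Halle--Nicaise \cite{EHN24} through intersection theory.

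\subsection{General picture}
As in \cite{Suz20}, we look for an object that commutes with base change although N\'eron models do not. Here it is an isomorphism on $P$ between $\Order(8\Theta)$ and a pullback of the Poincar\'e bundle twisted by the fourth power of the Hodge line. This isomorphism underlies the arithmetic Noether formula of Faltings \cite{Fal84} and Moret-Bailly \cite{MB89}. We compare it with the lattices coming from a regular model over $\Order_K$. Wild ramification enters only at this point, through Saito's theorem. We do not need the duality theorem of \cite{Suz20} itself.

The comparison computes $\lambda$ up to a constant and up to the length of a cohomology group. The length vanishes for a general line bundle of suitable multidegree. For nodal fibers this goes back to Beauville \cite{Bea77}. For non-reduced fibers we adapt a dimension count of Nagy--N\'emethi \cite{NN18} from complex surface singularities. The constant is then found over a field of semistable reduction. This gives Theorem \ref{A}, and Theorem \ref{B} follows from van der Blij's formula \cite{vdB59}.

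For Theorem \ref{C} we apply Theorem \ref{A} over $K(n)$ and divide by $n$. The difficulty is that $m$, and with it the individual numbers $d(\varphi)$, can grow linearly with $n$. This happens even for potentially good reduction. We show that the \emph{minimum} of $d$ over the components stays bounded.

\subsection{Organization}
In \S\ref{sec:lattice} we prove the estimates on intersection lattices. In \S\ref{sec:generic} we prove the vanishing for general line bundles. In \S\ref{sec:neron} we relate N\'eron functions to the conductor. Theorems \ref{A} and \ref{B} are proved in \S\ref{sec:descent}, Theorem \ref{C} in \S\ref{sec:tame} and Theorem \ref{D} in \S\ref{sec:example}.

\begin{Notation}
Let $A$ be an abelian variety over $K$, let $\ell$ be a prime invertible in $k$, and put $V=H^1(A_{\Kbar},\Q_\ell)$. Then $\Sw(A)$ is the Swan conductor of $V$ and $a(A)=\dim V/V^I+\Sw(A)$, where $I$ is the absolute Galois group of $K$. Over a field of semistable reduction, the N\'eron model defines a lattice in $(\det\Lie A)^{-1}$. It gives a valuation on $(\det\Lie A)^{-1}\otimes\Kbar$ extending $v$, which we call the \emph{stable valuation}. By definition, a generator of the lattice given by the N\'eron model over $\Order_K$ has stable valuation $-c(A)$.

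Conductors over a finite extension $K'$ are computed with its normalized valuation $[K':K]\,v$. Regular models are projective and flat. An \emph{snc model} is a regular model whose reduced special fiber has strict normal crossings.
\end{Notation}

\section{Lattice-theoretic preliminaries}\label{sec:lattice}

\subsection{Components and characteristic vectors}
Let $\cC$ be a regular model of $C$, with relative dualizing sheaf $\omega$ and special fiber $F=\sum_{i=1}^mN_iE_i$. Let $\Lambda$ be the quotient of $\bigoplus\Z E_i$ by the subgroup of rational multiples of $F$. The intersection form on $\Lambda$ is negative definite, so we view $\Lambda^\vee$ inside $\Lambda\otimes\Q$. Put
\[
\Char=\{\kappa\in\Lambda^\vee\mid \kappa\cdot Z\equiv Z^2 \bmod 2\text{ for all }Z\in\Lambda\}.
\]
This is a non-empty coset of $2\Lambda^\vee$. A line bundle $\cL$ on $\cC$ of degree $g-1$ on $C$ defines $\kappa(\cL)\in\Lambda^\vee$ by
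\[
\kappa(\cL)\cdot Z=2\,\cL\cdot Z-\omega\cdot Z .
\]
The adjunction formula shows that $\kappa(\cL)\in\Char$. Every element of $\Char$ arises in this way, because the degrees of a line bundle on the $E_i$ can be prescribed arbitrarily. We have $\kappa(\cL(Z))=\kappa(\cL)+2Z$.

The Brauer group of $K$ vanishes, so the points of $J(K)$ and $P(K)$ are classes of line bundles on $C$. By Raynaud's theorem \cite[9.6, Thm.\ 1]{BLR90}, the multidegree induces an isomorphism $J(K)/\cJ^0(\Order_K)\cong\Lambda^\vee/\Lambda$. Hence $\kappa$ induces a bijection
\begin{equation}\label{eq:components}
\Phi_P\cong\Char/2\Lambda .
\end{equation}
We identify the two sides. We call $\kappa\in\Char$ \emph{maximal} if $(\kappa+2Z)^2\le\kappa^2$ for all $Z\in\Lambda$.

\subsection{Bounds for $d$}
In the rest of this section, $\cC$ is an snc model with dual graph $\Gamma$, and $N=\max N_i$. Orient the edges arbitrarily, and let $\mathsf E$ be the set of edges. For $Z=\sum z_iE_i$ with real coefficients, define $\nabla Z\in\R^{\mathsf E}$ by
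\[
(\nabla Z)_e=\sqrt{N_iN_j}\,\Bigl(\frac{z_j}{N_j}-\frac{z_i}{N_i}\Bigr)
\qquad\text{for } e\colon i\to j .
\]
From $F\cdot E_i=0$ we get
\begin{equation}\label{eq:isometry}
-Z\cdot Z'=(\nabla Z,\nabla Z'),
\end{equation}
where the right-hand side is the standard inner product. Call an edge \emph{level} if its two ends have the same multiplicity. On a level edge, $(\nabla Z)_e=z_j-z_i$.

The next lemma uses the standard device of rounding with a common random threshold.

\begin{Lem}\label{lem:rounding}
Let $e_0$ be the number of level edges and $e_1$ the number of the other edges. Every class in $\Char/2\Lambda$ contains a vector $\kappa$ with $-\kappa^2\le e_0+16Ne_1$.
\end{Lem}

\begin{proof}
Write a member of the class as $2\sum z_iE_i$ with $z_i\in\Q$. For $u\in[0,1)$ put $\varepsilon_i=z_i-\lfloor z_i+u\rfloor$. Then $|\varepsilon_i|\le1$, and $\kappa_u=2\sum\varepsilon_iE_i$ lies in the same class. We average $-\kappa_u^2=|\nabla\kappa_u|^2$ over $u$.

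Consider a level edge $i\to j$, and let $s$ be the fractional part of $z_j-z_i$. Then $\varepsilon_j-\varepsilon_i$ equals $s$ on a set of measure $1-s$, and equals $s-1$ on a set of measure $s$. The average contribution of this edge is $4s(1-s)\le1$. Any other edge contributes at most $4(N_i+N_j)^2/N_iN_j\le16N$. So some $\kappa_u$ satisfies the bound.
\end{proof}

Call a vertex \emph{plain} if it has valence two and both of its edges are level. A \emph{core} of $\Gamma$ is a non-empty set of vertices containing all vertices that are not plain. Its \emph{size} is the sum of the valences of its members.

\begin{Prop}\label{prop:bounded}
Suppose that $\Gamma$ has a core of size at most $B$. Then $|\min_\varphi d(\varphi)|$ is bounded by a constant depending only on $N$ and $B$.
\end{Prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $N$ and $B$. Call an edge a \emph{core edge} if both of its ends are in the core. The other edges form at most $B$ \emph{chains}. A chain is a path of length at least $2$ whose ends, possibly equal, are in the core, and whose inner vertices are not. All edges of a chain are level. There are at most $B$ core edges, and the first Betti number of $\Gamma$ is at most $B$. Hence $|\mathsf E|-B\le m-1\le|\mathsf E|$. By \eqref{lem:rounding},
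\[
4d(\varphi)\ge-B-16NB\qquad\text{for all }\varphi .
\]

It remains to find one class on which $d$ is bounded above. For $y\in\R^{\mathsf E}$, let $\kappa_y\in\Lambda\otimes\R$ be the vector such that $\nabla\kappa_y$ is the orthogonal projection of $y$ to the image of $\nabla$. Put $y^\perp=y-\nabla\kappa_y$. By \eqref{eq:isometry}, for $Z\in\Lambda$ we have $\kappa_y\cdot Z=-(y,\nabla Z)$ and
\begin{equation}\label{eq:pythagoras}
-(\kappa_y+2Z)^2=|y+2\nabla Z|^2-|y^\perp|^2 .
\end{equation}
Orient each chain consistently, and let $y$ take the values $1,-1,1,\dots$ along it. We claim that $y$ can be given bounded values on the core edges so that $\kappa_y\in\Char$.

At an inner vertex $i$ of a chain, $\kappa_y\cdot E_i=\pm2$ and $E_i^2=-2$, as required. At a core vertex $i$, write $\kappa_y\cdot E_i=s_i+r_i$, where $s_i$ comes from the chains and $r_i$ from the core edges. Then $s_i$ is an integer congruent modulo $2$ to the number $t_i$ of chain ends at $i$. Let $W$ run through the connected components of the graph formed by the core and the core edges. By choosing $y$ on the core edges, we can obtain any real vector $(r_i)$ such that $\sum_{i\in W}N_ir_i=0$ for every $W$.

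Fix $W$, put $n_i=N_i/\gcd_{j\in W}N_j$ and $Z_W=\sum_{i\in W}n_iE_i$. The vector $\nabla Z_W$ vanishes on core edges, so $Z_W^2=-\sum_Wt_in_i^2$. On the other hand, $Z_W^2\equiv\sum_Wn_iE_i^2\bmod2$. Therefore
\[
\sum_{i\in W}n_i(E_i^2-s_i)\equiv0 \bmod 2 .
\]
The $n_i$ have no common factor. So there are integers $r_i\equiv E_i^2-s_i\bmod2$ with $\sum_Wn_ir_i=0$, and for these $\kappa_y\in\Char$. The choice depends only on the core graph, its multiplicities, the $s_i$ and the parities of the $E_i^2$. These data range over a finite set determined by $N$ and $B$. This proves the claim.

Let $Z_0$ be the sum, over all chains, of the first, third, fifth, \dots\ inner vertices. The vector $y-\nabla Z_0$ equals $y$ on the core edges. It vanishes on the chains, except for an entry $1$ on the last edge of each chain of odd length. Hence $|y^\perp|\le|y-\nabla Z_0|$ is bounded.

For any $Z\in\Lambda$, the entries of $y+2\nabla Z$ on the chains are odd integers. Thus $|y+2\nabla Z|^2\ge|\mathsf E|-B$. Now \eqref{eq:pythagoras} gives
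\[
(\kappa_y+2Z)^2+m-1\le B+|y^\perp|^2 ,
\]
which bounds $d$ from above on the class of $\kappa_y$.
\end{proof}

\section{General line bundles on the special fiber}\label{sec:generic}

Let $\cC$ again be an arbitrary regular model.

\begin{Prop}\label{prop:generic}
If $\kappa\in\Char$ is maximal, then there is a line bundle $\cL$ on $\cC$, of degree $g-1$ on $C$, with $\kappa(\cL)=\kappa$ and $R\Gamma(\cC,\cL)=0$.
\end{Prop}

\begin{proof}
Choose $\cL_0$ with $\kappa(\cL_0)=\kappa$. For a divisor $0<Z\le F$, the Picard scheme $\Pic_Z$ over $k$ is smooth of dimension $h^1(\Order_Z)$. Let $T$ be the connected component of $\Pic_F$ containing $\cL_0|_F$. It is irreducible.

It suffices to find $\cN\in T(k)$ with $H^0(F,\cN)=0$. Indeed, $\chi(F,\cN)=0$, so then $H^1(F,\cN)=0$. The bundle $\cN$ lifts to a line bundle $\cL$ on $\cC$, since $F$ is a curve and $\Order_K$ is complete. We have $\kappa(\cL)=\kappa$, and $R\Gamma(\cC,\cL)=0$ by Nakayama's lemma.

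Suppose that every $\cN\in T(k)$ has a non-zero section $s$. Let $y_i\le N_i$ be the order of $s$ at the generic point of $E_i$, with $y_i=N_i$ if $s$ is zero there. Put $Y=\sum y_iE_i$ and $Z=F-Y$. Effective divisors on $\cC$ have no embedded points. Hence $Z>0$, and $s$ vanishes on $Y$. So $s$ is a section of $\cN(-Y)|_Z$ that generates this bundle at the generic points of $Z$. It therefore defines an effective Cartier divisor on $Z$.

For each of the finitely many $Z$, consider the map
\[
T\to\Pic_Z,\qquad \cN\mapsto\cN(Z-F)|_Z .
\]
It is smooth, because $H^1(\Order_F)\to H^1(\Order_Z)$ is surjective. Its image is thus a connected component $T_Z$ of $\Pic_Z$. Let $\Div_Z$ be the scheme of effective Cartier divisors on $Z$ with class in $T_Z$. Since $T$ is irreducible, there is a $Z$ for which the Abel map $\Div_Z\to T_Z$ is dominant. Fix this $Z$.

Let $\cM\in T_Z(k)$ be general. Every divisor $D\in\Div_Z(k)$ has length $l=\chi(\cM)-\chi(\Order_Z)$. The tangent space of $\Div_Z$ at $D$ is $H^0(\Order_D(D))$, of dimension $l$. So the fiber of the Abel map over $\cM$ is non-empty of dimension at most $l-h^1(\Order_Z)$.

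On the other hand, the sections of $\cM$ that define Cartier divisors form a non-empty open subset of $H^0(\cM)$. Two of them define the same divisor exactly when they differ by an element of $H^0(\Order_Z)^\times$. So the fiber has dimension at least $h^0(\cM)-h^0(\Order_Z)$. Comparing the two bounds, we get
\[
\chi(\cM)=l+\chi(\Order_Z)\ge h^0(\cM)\ge1 .
\]
But by Riemann--Roch and adjunction,
\[
\chi(\cM)=\cL_0\cdot Z+Z^2-\frac{Z^2+\omega\cdot Z}{2}
=\frac{\kappa\cdot Z+Z^2}{2}=\frac{(\kappa+2Z)^2-\kappa^2}{8}.
\]
This contradicts the maximality of $\kappa$.
\end{proof}

\section{N\'eron functions and the conductor}\label{sec:neron}

\subsection{Determinants of cohomology}
We recall the results that we use. Signs of isomorphisms play no role, and we write tensor products of lines multiplicatively. Consider a projective flat Gorenstein relative curve, and write $\mathsf D(L)=\det R\Gamma(L)$ for a line bundle $L$ on it. The Deligne pairing
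\[
\langle L,M\rangle=\mathsf D(LM)\,\mathsf D(L)^{-1}\,\mathsf D(M)^{-1}\,\mathsf D(\Order)
\]
is symmetric and bimultiplicative, and Serre duality gives $\mathsf D(\omega L^{-1})\cong\mathsf D(L)$. These isomorphisms commute with base change \cite{Del87}. They imply
\[
\langle L,L\omega^{-1}\rangle\cong\mathsf D(L)^2\,\mathsf D(\Order)^{-2},
\qquad
\langle\omega,\omega\rangle\cong\mathsf D(\omega^2)\,\mathsf D(\Order)^{-1}.
\]
For $M=L^2\omega^{-1}$ we have $\langle M,M\rangle\cong\langle L,L\omega^{-1}\rangle^4\langle\omega,\omega\rangle$, and so
\begin{equation}\label{eq:RR}
\mathsf D(L)^{-8}\cong\langle M,M\rangle^{-1}\,\langle\omega,\omega\rangle\,\mathsf D(\Order)^{-8}.
\end{equation}
For smooth curves there is also Mumford's isomorphism $\mathsf D(\omega^2)\cong\mathsf D(\omega)^{13}$, compatible with base change. We write it as
\begin{equation}\label{eq:Mumford}
\langle\omega,\omega\rangle\cong\mathsf D(\Order)^{12}.
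\end{equation}

Now let $\cC$ be a regular model of $C$, with the notation of \S\ref{sec:lattice}. Line bundles on $\cC$ define $\Order_K$-lattices in the corresponding $K$-lines for $C$. We need three facts about them.

\smallskip
(a) Saito's theorem \cite[Thm.\ 1]{Sai88}. The isomorphism \eqref{eq:Mumford} sends a generator of the lattice $\langle\omega,\omega\rangle$ to an element of valuation
\[
\delta=\chi_{\mathrm{et}}(F)-\chi_{\mathrm{et}}(C_{\Kbar})+\Sw(J)
\]
with respect to the lattice $\mathsf D(\Order_\cC)^{12}$. Here $\chi_{\mathrm{et}}$ is the $\ell$-adic Euler characteristic. We have
\begin{equation}\label{eq:delta}
\delta=a(J)+m-1 .
\end{equation}
Indeed, the localization sequence and the non-degeneracy of $\Lambda$ give $h^1(C,\Q_\ell)=h^1(F,\Q_\ell)+1$. The Hochschild--Serre spectral sequence gives $h^1(C,\Q_\ell)=\dim V^I+1$, where $V=H^1(C_{\Kbar},\Q_\ell)$. So $\chi_{\mathrm{et}}(F)=1-\dim V^I+m$.

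\smallskip
(b) The theorem of Liu--Lorenzini--Raynaud \cite[Thm.\ 3.1]{LLR04}. The kernel and cokernel of $H^1(\cC,\Order_\cC)\to\Lie\cJ$ have the same length. Hence the lattices $\mathsf D(\Order_\cC)$ and $(\det\Lie\cJ)^{-1}$ in $\mathsf D(\Order_C)=(\det\Lie J)^{-1}$ are equal. A generator of $\mathsf D(\Order_\cC)$ thus has stable valuation $-c(J)$.

\smallskip
(c) The description of N\'eron's pairing by intersection theory (\cite{Gro86}, \cite{Hri85}). A line bundle on an abelian variety has a canonical metric, unique up to a constant, which we write additively as a valuation on its fibers. These metrics are compatible with tensor products and with pullback by homomorphisms and translations. The valuation of a section is a N\'eron function of its divisor \cite[Chap.\ 11, \S1]{Lan83}.

The lines $\langle M,M'\rangle$, for $M$ and $M'$ of degree zero, form a Poincar\'e bundle on $J\times J$. Its canonical valuation at a $K$-point is the one defined by $\langle\cM(Z),\cM'(Z')\rangle$. Here $\cM$ and $\cM'$ are extensions to $\cC$, and $Z$ and $Z'$ are vertical $\Q$-divisors that make $\cM(Z)$ and $\cM'(Z')$ orthogonal to all the $E_i$. The same holds over finite extensions of $K$.

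\subsection{The comparison}
Let $\cL$ be a line bundle on $\cC$ whose generic fiber $L$ defines a point of $(P\setminus\Theta)(K)$. Then $H^0(\cC,\cL)=0$, and $H^1(\cC,\cL)$ has finite length. Denote this length by $h(\cL)$.

\begin{Prop}\label{prop:comparison}
There is a N\'eron function $\lambda'$ of $\Theta$ such that, for all $\cC$ and $\cL$ as above,
\begin{equation}\label{eq:comparison}
4c(J)+8\lambda'([L])=\delta+\kappa(\cL)^2+8h(\cL).
\end{equation}
Over any finite extension $K'$ of $K$, the corresponding formula holds with the function $[K':K]\,\lambda'$.
\end{Prop}

\begin{proof}
Take a universal line bundle $L$ on $(C\times P)_{\Kbar}$ and put $M=L^2\omega^{-1}$. The line bundles $\mathsf D(L)$ and $\langle M,M\rangle$ on $P_{\Kbar}$ do not depend on this choice, because $\chi(L)=0$ and $\deg M=0$ on the fibers. The bundle $\mathsf D(L)^{-1}$ has a canonical section $\theta$ with divisor $\Theta$. By \eqref{eq:RR} and \eqref{eq:Mumford}, we have an isomorphism
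\[
\iota\colon\mathsf D(L)^{-8}\overset{\sim}{\to}\langle M,M\rangle^{-1}\,\mathsf D(\Order)^4 .
\]
Give the first factor on the right the canonical valuation of (c). Give the second factor, which is constant, the stable valuation. The map $L\mapsto(M,M)$ is a homomorphism up to translation. So we obtain a canonical metric on a line bundle isomorphic to $\Order(8\Theta)$. Let $8\lambda'$ be the valuation of $\iota(\theta^8)$. Then $\lambda'$ is a N\'eron function of $\Theta$. It depends only on $C_{\Kbar}$ and $v$. Hence the second assertion follows from the first.

Now fix $\cC$ and $\cL$. Put $\cM=\cL^2\omega^{-1}$ and $\kappa=\kappa(\cL)$. At the point $[L]$, the section $\theta$ has valuation $h(\cL)$ with respect to $\mathsf D(\cL)^{-1}$. The isomorphism \eqref{eq:RR} holds over $\Order_K$. By (a), $\iota(\theta^8)$ therefore has valuation $8h(\cL)+\delta$ with respect to the lattice
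\[
\langle\cM,\cM\rangle^{-1}\,\mathsf D(\Order_\cC)^4 .
\]

It remains to compute the valuation of a generator of this lattice. By (b), the second factor contributes $-4c(J)$. For a vertical divisor $Z$, a generator of $\langle\cM,\cM\rangle$ has valuation $2\kappa\cdot Z+Z^2$ with respect to $\langle\cM(Z),\cM(Z)\rangle$. The $\Q$-divisor required in (c) is $Z=-\kappa$, so the canonical valuation of that generator is $-\kappa^2$. The first factor, being the inverse line, contributes $\kappa^2$. Altogether,
\[
8\lambda'([L])=8h(\cL)+\delta+\kappa^2-4c(J). \qedhere
\]
\end{proof}

\section{The semistable case and the end of the proof of Theorems \ref{A} and \ref{B}}\label{sec:descent}

\begin{Prop}\label{prop:minimum}
For any regular model and any $\varphi\in\Phi_P$, the function $\lambda'$ attains its minimum on $\varphi$, and
\[
4c(J)+8\min_{x\in\varphi}\lambda'(x)=\delta+\max_{\kappa\in\varphi}\kappa^2 .
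\]
The same holds over any finite extension $K'$, with $[K':K]\,\lambda'$ in place of $\lambda'$.
\end{Prop}

\begin{proof}
Let $\kappa$ be a maximal vector in the class $\varphi$. By \eqref{eq:components}, every point of $\varphi$ is represented by a line bundle $\cL$ on $\cC$ with $\kappa(\cL)=\kappa$. If the point is not on $\Theta$, then \eqref{eq:comparison} applies, with $h(\cL)\ge0$. By \eqref{prop:generic}, there is such a point with $h(\cL)=0$.
\end{proof}

\begin{Prop}\label{prop:normalization}
We have $\lambda'=\lambda$.
\end{Prop}

\begin{proof}
We must show that $\inf\lambda'=0$. Let $x\in P(\Kbar)$. By the semistable reduction theorem, there is a finite extension $K'$ over which $x$ is rational and $C$ has an snc model with reduced special fiber. For this model, $c(J_{K'})=0$, all edges are level, and $\delta=|\mathsf E|$. So \eqref{lem:rounding} and \eqref{prop:minimum} give $\lambda'(x)\ge0$.

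Next, pass to a quadratic extension of $K'$ and blow up the singular points of the base change of the model. We obtain another snc model with reduced special fiber. Its dual graph is the previous one with every edge subdivided once. We use the notation of \S\ref{sec:lattice} for this new model. Let $Z_0$ be the sum of the exceptional curves. All entries of $\nabla Z_0$ are $\pm1$. By \eqref{eq:isometry}, $Z_0$ is characteristic. Moreover
\[
-(Z_0+2Z)^2=|\nabla Z_0+2\nabla Z|^2\ge|\mathsf E|=\delta
\]
for all $Z\in\Lambda$, with equality for $Z=0$. By \eqref{prop:minimum}, the minimum of $\lambda'$ on the component given by $Z_0$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine \eqref{prop:minimum}, \eqref{prop:normalization} and \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For a non-degenerate integral lattice $\Lambda$ of signature $\sigma$, van der Blij's formula \cite{vdB59} states that
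\[
\sum_{\kappa\in\Char/2\Lambda}\exp\bigl(2\pi i\,\kappa^2/8\bigr)
=|\Lambda^\vee/\Lambda|^{1/2}\exp\bigl(2\pi i\,\sigma/8\bigr).
\]
Here $\kappa^2\bmod8$ depends only on the class of $\kappa$. In our case $\sigma=-(m-1)$ and $\Lambda^\vee/\Lambda=\Phi$. Hence $\sum_\varphi\exp(2\pi i\,d(\varphi)/2)=|\Phi|^{1/2}$. By Theorem \ref{A},
\[
\lambda(\varphi)=\frac{a(J)}8-\frac{c(J)}2+\frac{d(\varphi)}2 ,
\]
and the result follows.
\end{proof}

\section{Tame extensions and the Swan conductor}\label{sec:tame}

Fix an snc model $\cC$ of $C$ with multiplicities at most $N$. For $n$ invertible in $k$, let $\cC_n$ be the normalization of $\cC\otimes\Order_{K(n)}$, and let $\cC(n)$ be its minimal resolution. We use the following standard description \cite[Chap.\ 4, \S1]{HN16}, which holds whether or not $C$ is tame.
\begin{enumerate}
\item[(a)] At most $\gcd(n,N_i)$ components of the special fiber of $\cC_n$ lie over $E_i$. They have multiplicity $N_i/\gcd(n,N_i)$.
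\item[(b)] At most $\gcd(n,N_i,N_j)$ points of $\cC_n$ lie over a point of $E_i\cap E_j$. Away from such points, $\cC_n$ and its reduced special fiber are regular.
\item[(c)] The model $\cC(n)$ is snc. Over each point in (b), the two branches of the special fiber are joined by a possibly empty chain of exceptional curves with self-intersections at most $-2$.
\end{enumerate}

\begin{Lem}\label{lem:tame}
The multiplicities of $\cC(n)$ are at most $N$. Its dual graph has a core whose size is bounded independently of $n$.
\end{Lem}

\begin{proof}
Let $\mu_1,\dots,\mu_r$ be the multiplicities in one of the exceptional chains in (c). Let $\mu_0$ and $\mu_{r+1}$ be those of the two branches. The special fiber has degree zero on each exceptional curve, so $\mu_{j-1}+\mu_{j+1}\ge2\mu_j$. Thus the sequence $(\mu_j)$ is convex. By (a), its values lie in $\{1,\dots,N\}$. Such a sequence has fewer than $2N$ non-zero consecutive differences. So fewer than $4N$ vertices of the exceptional chain fail to be plain. Take as a core these vertices together with the components of $\cC_n$. By (a) and (b), its size is bounded independently of $n$.
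\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $c_n=c(J_{K(n)})/n$ and $\lambda_n=\min_{x\in P(K(n))}\lambda(x)$. The normalized N\'eron function over $K(n)$ is $n\lambda$. Apply Theorem \ref{A} to $\cC(n)$ and take the minimum over all components. This gives
\[
n(4c_n+8\lambda_n)=a(J_{K(n)})+4\min_\varphi d(\varphi).
\]
The last term is bounded independently of $n$, by \eqref{lem:tame} and \eqref{prop:bounded}. Since $K(n)/K$ is tame, $\Sw(J_{K(n)})=n\Sw(J)$. Hence $0\le a(J_{K(n)})-n\Sw(J)\le2g$, and
\[
4c_n+8\lambda_n=\Sw(J)+O(1/n).
\]
Order the integers $n$ by divisibility. Then $\lambda_n$ is non-increasing. So is $c_n$, by the N\'eron mapping property. Their limits are $\inf_{P(\Kt)}\lambda$ and $\cw(J)$, and the theorem follows.
\end{proof}

\section{A counterexample beyond Jacobians}\label{sec:example}

In this section, $k$ has characteristic $2$ and $K=k((t))$.

\subsection{A superspecial fourfold}
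Let $E$ be the supersingular elliptic curve $y^2+y=x^3$ over $k$. Choose $\zeta\in k$ with $\zeta^2+\zeta=1$. The automorphism $(x,y)\mapsto(x+1,y+x+\zeta)$ has square $-1$ and acts trivially on $\Lie E$. It gives an action of $\Z[i]$ on $E$.

Let $H$ be the root lattice $E_8$. It has an isometry $j$ with $j^2=-1$, for instance $(x_1,\dots,x_8)\mapsto(-x_2,x_1,\dots,-x_8,x_7)$ in the usual coordinates. This makes $H$ a free $\Z[i]$-module of rank $4$. The form
\[
b(x,y)=x\cdot y+i\,(x\cdot jy)
\]
on it is hermitian, positive definite and unimodular. After choosing a basis, its Gram matrix defines a principal polarization on $A_0=E^4$ \cite[\S21]{Mum70}. The unitary group $U(H)$ acts on $A_0$ and preserves this polarization.

The symmetric theta divisors of the polarization form a torsor under $A_0[2](k)=0$. So there is exactly one of them, $\Theta_0$, and it is stable under $U(H)$. Let $\mu\ge0$ be the multiplicity of $\Theta_0$ at the origin.

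\begin{Prop}\label{prop:multiplicity}
We have $\mu\ne4$.
\end{Prop}

\begin{proof}
The form $b$ induces a non-degenerate alternating form on $\overline H=H/(1+i)H\cong\F_2^4$. The group $U(H)$ acts on $\Lie A_0=\overline H\otimes k$ through $\Sp(\overline H)$. For a root $r$, the involution $x\mapsto x-b(x,r)r$ belongs to $U(H)$. It reduces to the transvection along the class of $r$.

Non-zero vectors of $(1+i)H$ have norm at least $4$. Hence no root lies in $(1+i)H$, and two roots in the same class are equal, opposite or orthogonal. So a class contains at most $16$ of the $240$ roots, and all $15$ non-zero classes contain one. Thus all transvections occur, and they generate $\Sp_4(\F_2)$.

Let $\tau$ be the leading form of a local equation of $\Theta_0$ at the origin. Each of our involutions multiplies $\tau$ by a scalar of square $1$, which is $1$ in characteristic $2$. So $\tau$ is a non-zero $\Sp_4(\F_2)$-invariant form of degree $\mu$.

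Suppose that $\mu=4$. A quartic form vanishing on all $\F_2$-rational planes is zero, because each rational hyperplane contains seven such planes and there are fifteen rational hyperplanes. We use Dickson's theorem \cite{Dic11}: the invariants of $\GL_n(\F_2)$ form a polynomial ring with generators in degrees $2^n-2^s$ for $0\le s<n$.

The stabilizer in $\Sp_4(\F_2)$ of a plane $W\subset\overline H$ induces all of $\GL(W)$. Hence $\tau|_W=\gamma q_W^2$, where $q_W$ is the invariant quadratic form $X^2+XY+Y^2$. The scalar $\gamma$ is the common value of $\tau$ on the non-zero vectors of $\overline H$, so it does not depend on $W$. Every translate of $\tau$ under $\GL_4(\F_2)$ therefore has the same restrictions to rational planes as $\tau$, and so equals $\tau$. But $\GL_4(\F_2)$ has no non-zero invariant of degree $4$. This is a contradiction.
\end{proof}

\subsection{A wild quadratic twist}

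\begin{proof}[Proof of Theorem \ref{D}]
Let $K'=K(\eta)$ with $\eta^2+\eta=t^{-1}$. The twist of $E_K$ by $K'/K$ and the automorphism $-1$ is
\[
E'\colon y^2+y=x^3+t^{-1}.
\]
Over $K'$ we identify $E'$ with $E$ by $(x,y)\mapsto(x,y+\eta)$. The corresponding twist of $(A_0)_K$ is $A=E'^4$. Since $\Theta_0$ is symmetric, it descends to a principal theta divisor on $A$.

The standard parameter of $E$ at the origin pulls back to $z=x/(y+\eta)$. Let $(x,y)\in E'(\Kt)$. The value group of $\Kt$ is $\Z_{(2)}$, so $v(y)\ne-1/2=v(\eta)$.
\begin{itemize}
\item If $v(y)>-1/2$, then $v(x)=-1/3$ and $v(z)=1/6$.
\item If $v(y)<-1/2$, then $v(x)=2v(y)/3$ and $v(z)=-v(y)/3>1/6$.
\end{itemize}
So every tame point reduces to the origin of $E$ and has $v(z)\ge1/6$. Conversely, let $u\in\Kt$ be non-zero with $v(u)>1/6$. By Hensel's lemma, there is a tame point with $y=u^{-3}$ and $v(u^2x-1)>0$. It satisfies $v(z/u-1)>0$.

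Let $\vartheta\in k[[z_1,\dots,z_4]]$ be a local equation of $\Theta_0$, with leading form $\tau$ of degree $\mu$. Over $K'$, the variety $A$ extends to a constant abelian scheme. The normalized N\'eron function is therefore the intersection multiplicity with the constant extension of $\Theta_0$. On $A(\Kt)$ this gives
\[
\lambda=v\bigl(\vartheta(z_1,\dots,z_4)\bigr)\ge\mu/6 .
\]
Choose $\gamma_1,\dots,\gamma_4\in k^\times$ with $\tau(\gamma_1,\dots,\gamma_4)\ne0$. Apply the construction above to $\gamma_1u,\dots,\gamma_4u$. We get a point of $A(\Kt)$ with $\lambda=\mu\,v(u)$. Letting $v(u)$ tend to $1/6$, we find
\[
\inf_{A(\Kt)}\lambda=\mu/6 .
\]
The same argument for $E'$, whose theta divisor is the origin, gives the infimum $1/6$.

The quadratic character of $K'/K$ has Swan conductor $1$, so $\Sw(E')=2$. Theorem \ref{C} for $E'$ then gives $\cw(E')=1/6$. Hence $\Sw(A)=8$ and $\cw(A)=2/3$, and
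\[
4\,\cw(A)+8\inf_{A(\Kt)}\lambda=\frac{8+4\mu}{3}.
\]
By \eqref{prop:multiplicity}, this is not $8$.
\end{proof}

\end{document}
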